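\documentclass[reqno, 12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, enumitem, setspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\den}{den}

\title{Prime values of linear forms on cubic hypersurfaces}
\author{Claude}
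\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing

\begin{abstract}
We solve the saturation problem for one linear form on a smooth cubic hypersurface over $\QQ$ of dimension at least two. If the hypersurface has a rational point, then the linear form equals a fixed constant times a prime on a Zariski dense set of primitive points. For surfaces we assume that the form vanishes on no rational line of the surface. We also describe constants that can occur.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

This article concerns the prime factors of the solutions of a cubic equation. Given a variety and a polynomial on it, the saturation problem of Bourgain, Gamburd and Sarnak \cite{BGS10} asks for the least $r$ such that the polynomial has at most $r$ prime factors on a Zariski dense set of integral points. As in \cite{SGS13}, we disregard a fixed finite set of primes. Sieve methods bound $r$ in great generality, but they do not by themselves produce primes. We show that a linear form does take prime values on the cone over any smooth cubic hypersurface of dimension at least two with a rational point, provided the hyperplane section it defines is irreducible. Neither a group action nor a large number of variables is required.

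Let $n \ge 3$ and let $F \in \ZZ[x_0, \dots, x_n]$ be a non-singular cubic form. It defines a smooth hypersurface
\[
X \colon \quad F(x_0, \dots, x_n) = 0
\]
in $\PP^n_\QQ$. Let $L \in \ZZ[x_0, \dots, x_n]$ be a non-zero linear form and $H$ the hyperplane $L = 0$. Put $D = X \cap H$ and $U = X \setminus D$. We assume throughout that
\begin{equation}
\label{eqn:hyp}
D \text{ is irreducible over } \QQ.
\end{equation}
This is automatic for $n \ge 4$. For $n = 3$ it says that no line of $X$ defined over $\QQ$ lies in $H$.

If $x \in U(\QQ)$ is represented by a primitive vector $\bx \in \ZZ^{n+1}$, we call $\den(x) = |L(\bx)|$ its \emph{denominator}. For $L = x_0$ this is the least common denominator of the affine coordinates of $x$. For a prime $\ell$ and $x \in U(\QQ_\ell)$ put
\[
\nu_\ell(x) = v_\ell(L(\bx)) - \min_i v_\ell(x_i),
\]
where $\bx = (x_0, \dots, x_n)$ is any representative. The function $\nu_\ell$ is locally constant, and $\den(x) = \prod_\ell \ell^{\nu_\ell(x)}$ for rational $x$.

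\subsection*{Main results}
Our first result needs nothing but a rational point.

\begin{theorem}
\label{thm:main}
Assume that $X(\QQ) \neq \emptyset$. There is an integer $c \ge 1$ such that, for every finite set of primes $\Sigma$, the set
\[
\{ x \in U(\QQ) \ : \ \den(x) = cp \text{ for some prime } p \notin \Sigma \}
\]
is Zariski dense in $X$.
\end{theorem}

Thus the saturation number of $L$ is at most $1$. It is $0$ precisely when the $S$-integral points of $U$ are Zariski dense for some finite set $S$.

The constant $c$ cannot always be taken to be $1$, even if $U$ has integral points over every completion of $\QQ$; see section~\ref{sec:examples}. To describe constants which do occur, let $k$ be a field containing $\QQ$ and let $P, R \in X(k)$. We call $R$ a \emph{tangential} of $P$ if some line defined over $k$ and not contained in $X$ cuts out the divisor $2P + R$. We allow $R = P$.

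\begin{theorem}
\label{thm:adelic}
Let $P_0 \in X(\QQ)$. For each prime $\ell$ let $R_\ell \in U(\QQ_\ell)$ be a tangential of $P_0$. Assume that $\nu_\ell(R_\ell) = 0$ for all but finitely many $\ell$, and put
\[
c = \prod_\ell \ell^{\nu_\ell(R_\ell)}.
\]
Let $\Sigma$ be a finite set of primes, and for $\ell \in \Sigma$ let $\Omega_\ell \subseteq U(\QQ_\ell)$ be an open neighbourhood of $R_\ell$. Then the set
\begin{equation}
\label{eqn:set}
\{ x \in U(\QQ) \ : \ x \in \Omega_\ell \text{ for all } \ell \in \Sigma, \ \den(x) = cp \text{ for some prime } p \notin \Sigma \}
\end{equation}
is Zariski dense in $X$.
\end{theorem}

From dimension five onwards the tangential condition disappears, and every denominator of a rational point is an admissible constant.

\begin{theorem}
\label{thm:large}
Assume that $n \ge 6$ and let $R \in U(\QQ)$. Then the set \eqref{eqn:set} is Zariski dense for $c = \den(R)$, for any finite $\Sigma$ and any open neighbourhoods $\Omega_\ell$ of $R$.
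\end{theorem}

In any dimension, Theorem~\ref{thm:adelic} gives the following criterion for prime denominators.

\begin{corollary}
\label{cor:affine}
Let $f = f_1 + f_2 + f_3 \in \ZZ[u_1, \dots, u_n]$ with $n \ge 3$ and $f_i$ homogeneous of degree $i$. Assume that the projective closure of $f = 0$ is smooth, that $f_3$ is irreducible over $\QQ$, and that
\[
\gcd \{ f_3(y) \ : \ y \in \ZZ^n, \ f_1(y) = 0 \} = 1.
\]
Then the rational zeros of $f$ with prime denominator are Zariski dense in $f = 0$. This remains true after discarding any finite set of primes.
\end{corollary}

We do not determine the saturation number of a product of linear forms, such as $x_0 \cdots x_n$. Nor can we remove the last prime, which would amount to producing integral points. Already for cubic polynomials in three variables no method is known for deciding whether these exist \cite{Gre26}.

\subsection*{Almost prime points on varieties}
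Finiteness of the saturation number for orbits of linear groups is due to Bourgain, Gamburd and Sarnak \cite{BGS10} and to Salehi Golsefidy and Sarnak \cite{SGS13}. Liu and Sarnak \cite{LS10} obtained explicit bounds for affine quadric surfaces. In sufficiently many variables the circle method yields solutions in primes, as shown by Cook and Magyar \cite{CM14}.

The work closest to ours is that of Wang \cite{Wan15}, on particular cubic surfaces, and of Sofos and Wang \cite{SW19}, who proved finite saturation for unirational varieties. These papers sieve the coordinates along a parametrisation. They handle all coordinates at once, but what they give for a single one is a bounded number of prime factors. To our knowledge, prime values on a dense set were not previously known for a general cubic surface with a rational point.

Our primes come from the theorem of Heath-Brown and Moroz \cite{HBM02} on binary cubic forms, which extends \cite{HB01}. That theorem and its refinements were applied to rational points in \cite{HBM04} and \cite{HW16}. We apply it on tangent hyperplane sections of $X$, whose parametrisation by cubic forms is classical \cite{Man86}. A single section is not Zariski dense, and the constant $c$ which it produces depends on the point of tangency. The main task is therefore to move this point without changing $c$. For this we use chords, in the spirit of Swinnerton-Dyer's work on weak approximation \cite{SD01}.

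\subsection*{Outline of the paper}
Section~\ref{sec:tangent} studies the restriction of $L$ to a tangent section and shows that it degenerates at only finitely many points of tangency. Section~\ref{sec:primes} contains what we need about prime values of cubic forms. In section~\ref{sec:moving} we construct rational points which avoid the degenerate locus modulo all primes outside a given set. The theorems are proved in section~\ref{sec:proofs}. Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:affine} and two examples.

\subsection*{Notation}
The letters $\ell$ and $p$ denote primes, and $\partial_i = \partial/\partial x_i$. We fix a multiple $N \geq 1$ of $6$ such that $F = 0$ defines a smooth scheme $\sX$ over $\ZZ[1/N]$. If $P$ is a point of $\sX$ over a field $k$, then $\bP \in k^{n+1}$ is a vector representing it, taken primitive and integral when $k = \QQ$. We write
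\[
T_P = \Big\{ y \in k^{n+1} \ : \ \sum_i y_i \, \partial_i F(\bP) = 0 \Big\},
\]
and use the same symbol for the corresponding hyperplane of $\PP^n$.

If $x, x' \in X$ are distinct and the line through them is not contained in $X$, then $x \circ x'$ is the third point of intersection of this line with $X$. For $Q \in X$ the map $\sigma_Q \colon x \mapsto Q \circ x$ is a birational involution of $X$, because $Q$ has multiplicity one.

\section{Tangent sections}
\label{sec:tangent}

\subsection{The parametrisation}
Let $P$ be a point of $\sX$ over a field. For $y \in T_P$ put $q_P(y) = \sum_i P_i \, \partial_i F(y)$, where $\bP = (P_0, \dots, P_n)$. Taylor's formula gives
\begin{equation}
\label{eqn:taylor}
F(a\bP + by) = b^2 \big( a\, q_P(y) + b\, F(y) \big).
\end{equation}
Define
\begin{equation}
\label{eqn:phi}
\varphi_P(y) = F(y)\bP - q_P(y)y, \qquad G_P(y) = L(\varphi_P(y)) = F(y)L(\bP) - q_P(y)L(y).
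\end{equation}
Replacing $y$ by $y + a\bP$ leaves $q_P(y)$ unchanged and adds $a\,q_P(y)$ to $F(y)$. Hence $q_P$, $\varphi_P$ and $G_P$ are defined on $T_P/\langle \bP \rangle$, which has dimension $n - 1$. We always regard them as forms on this space.

By \eqref{eqn:taylor}, the vector $\varphi_P(y)$ is non-zero exactly when $\bP$ and $y$ span a line not contained in $X$, and it then represents the residual point of that line. So the tangentials of $P$ lying in $U$ are the points represented by $\varphi_P(y)$ with $G_P(y) \neq 0$.

If $P \notin H$, then $T_P/\langle \bP \rangle \cong T_P \cap \ker L$, and on this space $G_P = L(\bP)F$. Therefore
\begin{equation}
\label{eqn:irred}
G_P \text{ is irreducible} \iff D \cap T_P \text{ is an integral hypersurface in } H \cap T_P.
\end{equation}

We record some standard consequences of smoothness.

\begin{lemma}
\label{lem:gauss}
The following hold over $\Qbar$.
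\begin{enumerate}[label=\emph{(\arabic*)}]
\item A hyperplane is tangent to $X$ at only finitely many points. Every hyperplane section of $X$ is reduced, and it is integral if $n \ge 4$.
\item The form $q_P$ is zero for only finitely many $P$, and it is non-degenerate for general $P$.
\item The map $P \mapsto T_P \cap H$ from $U$ to the space of hyperplanes of $H$ is dominant.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gauss map $\gamma \colon P \mapsto T_P$ is given by quadrics without a common zero, so it is finite. Thus hyperplane sections have isolated singularities. A projective hypersurface with isolated singularities is reduced in dimension at least one and integral in dimension at least two. This proves (1).

The differential of $\gamma$ at $P$ is given by the bilinear form attached to $q_P$. If it vanished along a curve, then $\gamma$ would contract that curve, since the characteristic is zero. Moreover, it is injective at a general point by generic smoothness. This proves (2).

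The image of $\gamma$ is a hypersurface $X^\vee$, and the map in (3) is $\gamma$ followed by projection from the point $[H]$. It is dominant unless $X^\vee$ is a cone with vertex $[H]$. By biduality this would force $X \subseteq H$.
\end{proof}

\subsection{The degenerate locus}
The spaces $T_P$ form a vector bundle on $\sX$, so the condition $G_P = 0$ is closed.

\begin{definition}
Let $\sZ \subset \sX$ be the closed subset of points $P$ for which the form $G_P$ is zero, and let $Z \subset X$ be its generic fibre.
\end{definition}

\begin{lemma}
\label{lem:Z}
The set $Z$ is finite. If $n \ge 4$, then $Z \subseteq H$.
\end{lemma}

\begin{proof}
Let $P \in Z(\Qbar)$. Suppose that $P \in H$. By \eqref{eqn:phi}, either $q_P = 0$ or $T_P = H$. Each of these holds for only finitely many $P$ by Lemma~\ref{lem:gauss}.

Suppose that $P \notin H$. Then $F = q_P L/L(\bP)$ on $T_P$. For $n \ge 4$ this contradicts Lemma~\ref{lem:gauss}(1). For $n = 3$ the form $q_P$ is binary, so $X \cap T_P$ is a union of three distinct lines, two of which meet at $P$. A smooth cubic surface has only finitely many lines, so there are only finitely many such $P$.
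\end{proof}

For $P \in X(\QQ)$ we consider the lattice
\[
\Lambda_P = (T_P \cap \ZZ^{n+1})/\ZZ \bP,
\]
of rank $n - 1$. With respect to a basis of $\Lambda_P$, the forms $q_P$, $G_P$ and the coordinates of $\varphi_P$ have integer coefficients.

\begin{lemma}
\label{lem:unit}
Let $P \in X(\QQ)$ and let $\ell \nmid N$ be such that $P \bmod \ell$ is not in $\sZ$. Then there is $y \in \Lambda_P$ with $\ell \nmid G_P(y)$. For such $y$ we have $\nu_\ell(\varphi_P(y)) = 0$.
\end{lemma}

\begin{proof}
Let $\bar P = P \bmod \ell$. As $\sX$ is smooth, $T_P \cap \ZZ^{n+1}$ reduces onto $T_{\bar P}$. Hence $G_P$ reduces to the non-zero cubic form $G_{\bar P}$. Since $\ell \ge 5$, this form takes a non-zero value over $\FF_\ell$. The last claim holds because $\varphi_P(y)$ is an integral vector on which $L$ is an $\ell$-adic unit.
\end{proof}

\section{Prime values of cubic forms}
\label{sec:primes}

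An integral form has a \emph{fixed prime divisor} if some prime divides all its values at integer vectors. The only sieve-theoretic input of this paper is the following.

\begin{theorem}[Heath-Brown and Moroz \cite{HBM02}]
\label{thm:HBM}
Let $g \in \ZZ[s, t]$ be a binary cubic form which is irreducible over $\QQ$ and has no fixed prime divisor. Then $g(\ZZ^2)$ contains infinitely many primes.
\end{theorem}

It extends to more variables by the familiar device of restricting to lines.

\begin{lemma}
\label{lem:primes}
Let $r \ge 2$ and let $g \in \ZZ[y_1, \dots, y_r]$ be a cubic form which is irreducible over $\QQ$ and has no fixed prime divisor. Let $h$ be a non-zero integral quadratic form in the same variables. Then the vectors $y \in \ZZ^r$ for which $g(y)$ is a prime not dividing $h(y)$ are Zariski dense in $\PP^{r-1}$.
\end{lemma}

\begin{proof}
Assume first that $r = 2$. If $g(y)$ is prime, then $y$ is primitive. If this prime also divides $h(y)$, it divides the resultant of $g$ and $h$, which is non-zero. So Theorem~\ref{thm:HBM} supplies infinitely many suitable points of $\PP^1$.

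Assume now that $r \ge 3$, and fix any $v \in \ZZ^r$ with $g(v)h(v) \neq 0$. By the Chinese remainder theorem there is $w_0 \in \ZZ^r$ such that $g(w)$ is coprime to $g(v)$ for all $w = w_0 + g(v)z$ with $z \in \ZZ^r$. The polynomial $g(tv + w_0 + g(v)z)$ is irreducible in $\QQ[t, z]$, as it is the composite of $g$ with a surjective affine map. It has degree $3$ in $t$. By Hilbert's irreducibility theorem for integral specialisations \cite[Ch.~9]{Ser97}, we may choose $z \in \ZZ^r$ such that the binary form $g(sv + tw)$ is irreducible.

This binary form takes the coprime values $g(v)$ and $g(w)$, and $h(sv + tw)$ is non-zero. By the case $r = 2$, the closure of our set contains the line through $v$ and $w$. In particular it contains $v$, and such $v$ are Zariski dense.
\end{proof}

\section{Moving the point of tangency}
\label{sec:moving}

The aim of this section is to prove the following.

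\begin{proposition}
\label{prop:moving}
Let $P_0 \in X(\QQ) \setminus Z$. Let $S$ be a finite set of primes containing the divisors of $N$ and all $\ell \nmid N$ for which $P_0 \bmod \ell$ lies in $\sZ$. For $\ell \in S$ let $W_\ell \subseteq X(\QQ_\ell)$ be an open neighbourhood of $P_0$. Then the points $P \in X(\QQ)$ with the following properties are Zariski dense in $X$:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $P \in W_\ell$ for all $\ell \in S$;
\item $P \bmod \ell$ is not in $\sZ$ for any $\ell \notin S$;
\item $G_P$ is irreducible over $\QQ$.
\end{enumerate}
\end{proposition}

We use two known results.

\begin{theorem}[Segre, Manin, Koll\'ar {\cite[Thm.~1]{Kol02}}]
\label{thm:unirational}
A smooth cubic hypersurface of dimension at least two over $\QQ$ which has a rational point is unirational over $\QQ$.
\end{theorem}

\begin{theorem}[Cao and Xu \cite{CX18}, Wei \cite{Wei21}]
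\label{thm:SA}
Let $V \subseteq \AA^s_\QQ$ be open, with complement of codimension at least two. Then $V$ satisfies strong approximation off $\infty$; that is, $V(\QQ)$ is dense in the space of finite adelic points of $V$.
\end{theorem}

A unirational parametrisation of $X$ may contract a divisor to a point of $Z$, in which case Theorem~\ref{thm:SA} does not apply to the preimage of $X \setminus Z$. We remove this defect by drawing chords between two independent parametrisations.

\subsection{A parametrisation by chords}

\begin{lemma}
\label{lem:through}
For every $P_0 \in X(\QQ)$ there are dominant rational maps $\Phi_1, \Phi_2 \colon \AA^m \dashrightarrow X$ over $\QQ$ such that the dominant map
\[
\Psi \colon \AA^m \times \AA^m \dashrightarrow X, \qquad (a, b) \longmapsto \Phi_1(a) \circ \Phi_2(b)
\]
is defined at some $t_0 \in \QQ^{2m}$, with $\Psi(t_0) = P_0$.
\end{lemma}

\begin{proof}
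Take $\Phi_1$ from Theorem~\ref{thm:unirational}. A general line through any given point of $X$ meets $X$ in three distinct points. So we can choose $a_0 \in \QQ^m$ such that the line through $P_0$ and $\Phi_1(a_0)$ has this property. Let $P_1$ be its third point. Likewise choose $b_0 \in \QQ^m$ such that the line through $P_1$ and $\Phi_1(b_0)$ meets $X$ in three distinct points, the third being $Q$. Put $\Phi_2(b) = \sigma_Q(\Phi_1(b))$. Then $\Phi_2$ is dominant and $\Phi_2(b_0) = P_1$, so $t_0 = (a_0, b_0)$ is as required. The map $\Psi$ is dominant because its restriction to $\{a_0\} \times \AA^m$ is.
\end{proof}

As $X$ is projective, $\Psi$ is defined outside a closed subset of codimension at least two.

\begin{lemma}
\label{lem:contract}
No prime divisor of $\AA^{2m}_{\Qbar}$ is mapped by $\Psi$ to a point.
\end{lemma}

\begin{proof}
Fix $z \in X(\Qbar)$. Let $B \subset X \times X$ be the set of pairs $(x, x')$ for which $x \circ x'$ is undefined or equal to $z$. We claim that $B$ has codimension at least two.

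The diagonal has codimension $n - 1 \ge 2$. If $x \circ x' = z$, then either $x = z$, or $x'$ is determined by $x$. So these pairs also have codimension at least $n - 1$. There remain the pairs which span a line in $X$. For $n = 3$ they have dimension two, as $X$ has finitely many lines. For $n \ge 4$, such a pair satisfies $x' \in X \cap T_x$ and $q_x(x') = 0$, by \eqref{eqn:taylor}. By Lemma~\ref{lem:gauss}, $X \cap T_x$ is an integral cubic in $T_x$, and $q_x \neq 0$ for all but finitely many $x$. For these $x$ the possible $x'$ have codimension at least two in $X$. The claim follows.

Now let $E \subset \AA^m \times \AA^m$ be a prime divisor. Suppose that $E$ dominates both factors. By generic smoothness, $\Phi_1 \times \Phi_2$ is defined and smooth at the generic point of $E$. So the image of $E$ has codimension at most one in $X \times X$. A general point of this image is not in $B$, whence $\Psi(E) \neq z$.

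Otherwise we may assume by symmetry that $E = \AA^m \times E'$. The map $\Phi_2$ is defined at a general $b \in E'(\Qbar)$. The restriction of $\Psi$ to $\AA^m \times \{b\}$ is then $a \mapsto \sigma_{\Phi_2(b)}(\Phi_1(a))$, which is dominant.
\end{proof}

\subsection{Irreducibility}
Condition (iii) of Proposition~\ref{prop:moving} can be enforced at a single auxiliary prime.

\begin{lemma}
\label{lem:irreducible}
Let $V \subseteq \AA^{2m}$ be a dense open subset on which $\Psi$ is defined. There is $t_1 \in V(\QQ)$ such that, for infinitely many primes $\ell$, the form $G_{\Psi(t)}$ is irreducible over $\QQ$ for all $t \in V(\QQ)$ which are $\ell$-adically close enough to $t_1$.
\end{lemma}

\begin{proof}
Suppose that $n \ge 4$. Then $D$ is geometrically integral of dimension at least two. By Lemma~\ref{lem:gauss}(3), Bertini's theorem and \eqref{eqn:irred}, the form $G_P$ is absolutely irreducible for all $P$ in a dense open subset of $X$. It suffices to take $t_1$ in the preimage of this subset.

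Suppose that $n = 3$. Let $X^\circ \subseteq U$ be the open set of those $P$ for which the line $T_P \cap H$ meets $D$ in exactly three distinct geometric points. It is non-empty by Lemma~\ref{lem:gauss}. The variety
\[
Y = \{ (P, R) \in X^\circ \times D \ : \ R \in T_P \}
\]
is finite \'etale of degree $3$ over $X^\circ$, with fibres $D \cap T_P$. If $D$ is geometrically reducible, then by \eqref{eqn:hyp} it consists of three conjugate lines. In this case $G_P$ is irreducible for every $P \in X^\circ(\QQ)$, and we conclude as before. So assume that $D$ is geometrically integral.

We first show that $Y$ is irreducible over $\Qbar$. Its components are disjoint surfaces. The fibre of $Y$ over $R \in D$ is an open subset of the polar curve
\[
\Gamma_R = \{ P \in X \ : \ R \in T_P \},
\]
so every component dominates $D$. A general $R \in D$ lies on no line of $X$. The blow-up of $X$ at such an $R$ is a del Pezzo surface of degree two. Projection from $R$ makes it a double cover of $\PP^2$ branched along a smooth quartic, and $\Gamma_R$ is the image of the ramification curve. Hence $\Gamma_R$ is irreducible, and so is $Y$.

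Next we show that $\Psi$ does not lift to a rational map to $Y$. Put $K = \Qbar(X)$. Since $X_{\Qbar}$ is simply connected, purity of the branch locus gives an irreducible curve $C \subset X_{\Qbar}$ which ramifies in $\Qbar(Y)/K$. Embed $K$ in $\Qbar(\AA^m)$ by $\Phi_2$, and let $K'$ be its algebraic closure in this field. Then $K'/K$ is finite, so the curves which ramify in it form a proper closed subset $C' \subset X_{\Qbar}$.

Assume that $\Psi$ lifts. Specialising the first variable, we see that $b \mapsto \sigma_Q(\Phi_2(b))$ lifts to $Y$ for general $Q \in X(\Qbar)$. So the function field of the pull-back $\sigma_Q^* Y$ embeds in $K'$ over $K$. For general $Q$, the involution $\sigma_Q$ is defined away from $Q$ and contracts only the curve $X \cap T_Q$, which differs from $C$. Thus $\sigma_Q(C)$ is a curve ramified in $K'/K$, and it lies in $C'$. Fixing $w \in C(\Qbar)$, we obtain
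\[
\sigma_w(Q) = \sigma_Q(w) \in C'
\]
for general $Q$. This is absurd, as $\sigma_w$ is dominant.

The pull-back of $Y$ by $\Psi$ is therefore a triple cover without a rational section, so it is irreducible. By Hilbert's irreducibility theorem there is $t_1 \in V(\QQ)$ with $\Psi(t_1) \in X^\circ$ over which the fibre is the spectrum of a cubic field. Infinitely many primes $\ell$ are inert in this field, by Chebotarev's theorem. For such an $\ell$, the fibre over any $t$ which is $\ell$-adically close to $t_1$ has no $\QQ_\ell$-point. For rational $t$ it is then integral, and \eqref{eqn:irred} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:moving}}
Take $\Psi$ and $t_0$ from Lemma~\ref{lem:through}. Let $V \subseteq \AA^{2m}$ be the open set where $\Psi$ is defined and takes a value outside $Z$. Then $t_0 \in V(\QQ)$. By Lemmas~\ref{lem:Z} and \ref{lem:contract}, the complement of $V$ has codimension at least two.

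Choose a finite set of primes $S' \supseteq S$ and a model $\sV$ of $V$ over the ring of $S'$-integers, such that $\Psi$ extends to a morphism $\sV \to \sX \setminus \sZ$ and $t_0$ extends to a section of $\sV$. Choose $t_1$ and a prime $\ell_1 \notin S'$ as in Lemma~\ref{lem:irreducible}, with $\ell_1$ so large that $t_1 \in \sV(\ZZ_{\ell_1})$. Let $X' \subsetneq X$ be any closed subset. We impose the following conditions on $t \in V(\QQ_\ell)$:
\begin{itemize}
\item if $\ell \in S$, then $\Psi(t) \in W_\ell \setminus X'(\QQ_\ell)$;
\item if $\ell \in S' \setminus S$, then $\Psi(t) \equiv P_0 \bmod \ell$;
\item if $\ell = \ell_1$, then $t \in \sV(\ZZ_\ell)$ and $t$ is as close to $t_1$ as Lemma~\ref{lem:irreducible} requires;
\item for all other $\ell$, we ask that $t \in \sV(\ZZ_\ell)$.
\end{itemize}
Each condition defines a non-empty open set. For the first one, note that $\Psi^{-1}(W_\ell)$ is an $\ell$-adic neighbourhood of $t_0$ and hence Zariski dense, while $\Psi$ is dominant. By Theorem~\ref{thm:SA}, some $t \in V(\QQ)$ satisfies all the conditions.

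The point $P = \Psi(t)$ has properties (i) and (iii). Property (ii) holds for $\ell \in S' \setminus S$ by the assumption on $S$, and for $\ell \notin S'$ by the choice of $\sV$. Finally $P \notin X'$, as $S$ is non-empty. \qed

\section{Proofs of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:adelic}]
Since $P_0$ has a tangential outside $H$, we have $P_0 \notin Z$. Let $S$ be a finite set of primes as in Proposition~\ref{prop:moving} which also contains $\Sigma$ and the divisors of $c$. For every $\ell \in S$ choose an open neighbourhood of $R_\ell$ in $U(\QQ_\ell)$ on which $\nu_\ell$ is constant, contained in the given neighbourhood if $\ell \in \Sigma$. We denote it again by $\Omega_\ell$.

The pairs consisting of a point of $X$ and a tangent line at that point form a projective bundle over $X$. On the open subset where the line is not contained in $X$, the residual point depends algebraically on the pair. The bundle projection is open on $\QQ_\ell$-points. Hence the set $W_\ell$ of points of $X(\QQ_\ell)$ with a tangential in $\Omega_\ell$ is an open neighbourhood of $P_0$.

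By Proposition~\ref{prop:moving} and Lemma~\ref{lem:gauss}(2), the points $P \in X(\QQ)$ which satisfy (i)--(iii) and $q_P \neq 0$ are Zariski dense. It therefore suffices to show that each such $P$ lies in the Zariski closure of the set \eqref{eqn:set}. We fix $P$ and drop it from the notation $\Lambda_P, q_P, \varphi_P, G_P$.

For $\ell \in S$, property (i) gives a primitive vector $y_\ell \in \Lambda \otimes \ZZ_\ell$ such that $\varphi(y_\ell)$ represents a point of $\Omega_\ell$. Put $e_\ell = v_\ell(G(y_\ell))$ and $d = \prod_{\ell \in S} \ell^{e_\ell}$. Choose $j > \max_{\ell \in S} e_\ell$ so large that $\varphi$ maps $y_\ell + \ell^j (\Lambda \otimes \ZZ_\ell)$ into $\Omega_\ell$ for all $\ell \in S$. Let $\Lambda' \subseteq \Lambda$ be the sublattice with
\[
\Lambda' \otimes \ZZ_\ell =
\begin{cases}
\ZZ_\ell \, y_\ell + \ell^j (\Lambda \otimes \ZZ_\ell) &\text{if } \ell \in S, \\
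\Lambda \otimes \ZZ_\ell &\text{if } \ell \notin S.
\end{cases}
\]
For $\ell \in S$ we have the congruence of polynomials
\[
G(\alpha y_\ell + \ell^j z) \equiv \alpha^3 G(y_\ell) \bmod \ell^j.
\]
It shows that $g = G/d$ is an integral form on $\Lambda'$, and that $g(\alpha y_\ell + \ell^j z)$ is an $\ell$-adic unit exactly when $\alpha$ is. Consequently no $\ell \in S$ is a fixed divisor of $g$, and
\begin{equation}
\label{eqn:local}
y \in \Lambda', \ \ell \in S, \ \ell \nmid g(y) \quad \Longrightarrow \quad \varphi(y) \text{ represents a point of } \Omega_\ell.
\end{equation}
No $\ell \notin S$ is a fixed divisor of $g$ either, by (ii) and Lemma~\ref{lem:unit}. By (iii) the form $g$ is irreducible.

We apply Lemma~\ref{lem:primes} on $\Lambda'$ with $h = q \prod_{\ell \in S} \ell$. It gives a Zariski dense set of $y \in \Lambda'$ for which $p = g(y)$ is a prime with $p \notin S$ and $p \nmid q(y)$. Let $x \in U(\QQ)$ be the point represented by the integral vector $\varphi(y)$, and note that $L(\varphi(y)) = dp$. We compute the denominator of $x$.
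\begin{itemize}
\item If $\ell \in S$, then $x \in \Omega_\ell$ by \eqref{eqn:local}. So $\nu_\ell(x) = \nu_\ell(R_\ell)$.
\item If $\ell \notin S$ and $\ell \neq p$, then $\ell \nmid dp$. So $\nu_\ell(x) = 0$.
\item Since $p \nmid q(y)$, the vector $y$ is non-zero in $\Lambda/p\Lambda$. So $\bP$ and any lift of $y$ are independent modulo $p$, and \eqref{eqn:phi} gives $\varphi(y) \not\equiv 0 \bmod p$. Hence $\nu_p(x) = 1$.
\end{itemize}
Thus $\den(x) = cp$, and $x$ belongs to \eqref{eqn:set}.

It follows that the closure of \eqref{eqn:set} contains the image of the rational map $\varphi$. The forms $q$ and $G$ are coprime, so there is $y \in \Lambda \otimes \Qbar$ with $q(y) = 0$ and $G(y) \neq 0$. Then $\varphi(y) = F(y)\bP$ is non-zero. Hence this image contains $P$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:unirational} and Lemma~\ref{lem:Z} there is $P_0 \in X(\QQ) \setminus Z$. Choose $y \in \Lambda_{P_0}$ with $G_{P_0}(y) \neq 0$, and let $R \in U(\QQ)$ be represented by $\varphi_{P_0}(y)$. Apply Theorem~\ref{thm:adelic} with $R_\ell = R$ for all $\ell$. This gives the result with $c = \den(R)$.
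\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We have $R \notin Z$ by Lemma~\ref{lem:Z}. Let $S$ be as in Proposition~\ref{prop:moving} for the point $R$, and enlarge it to contain $\Sigma$ and the divisors of $\den(R)$. We may assume that $\Omega_\ell$ is given for all $\ell \in S$ and that $\nu_\ell$ is constant on it. By Proposition~\ref{prop:moving} with $W_\ell = \Omega_\ell$, and Lemma~\ref{lem:gauss}(2), there is $P \in X(\QQ)$ which satisfies (i)--(iii) and for which $q_P$ is non-degenerate.

Let $\ell \in S$. The form $q_P$ has rank $n - 1 \ge 5$, so it is isotropic over $\QQ_\ell$. Its zeros over $\QQ_\ell$ are then Zariski dense in the quadric $q_P = 0$. As $G_P$ is coprime to $q_P$, one of these zeros $y$ has $G_P(y) \neq 0$. Then $\varphi_P(y)$ represents $P$, so $R_\ell = P$ is a tangential of $P$ over $\QQ_\ell$. It satisfies $\nu_\ell(R_\ell) = \nu_\ell(R)$.

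For $\ell \notin S$, Lemma~\ref{lem:unit} gives a tangential $R_\ell$ of $P$ with $\nu_\ell(R_\ell) = 0$. Theorem~\ref{thm:adelic}, applied to $P$ and these $R_\ell$, now yields the claim with $c = \den(R)$.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Prime denominators}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Take $F = x_0^2 f_1 + x_0 f_2 + f_3$, $L = x_0$ and $P_0 = [1 : 0 : \dots : 0]$. Condition \eqref{eqn:hyp} holds because $f_3$ is irreducible. We may identify $\Lambda_{P_0}$ with $\{ y \in \ZZ^n : f_1(y) = 0 \}$, and then
\[
\varphi_{P_0}(y) = (f_3(y), -f_2(y)y).
\]
For each $\ell$ there is by assumption such a $y$ with $\ell \nmid f_3(y)$. It gives a tangential $R_\ell$ of $P_0$ with $\nu_\ell(R_\ell) = 0$. So Theorem~\ref{thm:adelic} applies with $c = 1$.
\end{proof}

Consider, for instance, the surface
\[
3u_1^3 + 4u_2^3 + 5u_3^3 = 3,
\]
whose curve at infinity is Selmer's cubic. On the tangent plane at $(1, 0, 0)$ the cubic part is $4u_2^3 + 5u_3^3$, which has no fixed prime divisor. After a translation, Corollary~\ref{cor:affine} shows that the points with prime denominator are Zariski dense. The tangent section at $(1, 0, 0)$ consists of three conjugate lines and has no other rational point. So none of these points lies on it, and section~\ref{sec:moving} is needed even to produce one of them by our method.

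\subsection{The constant cannot be omitted}
Let $U$ be the surface
\[
17u_1^3 + 17u_2^3 - 22u_3^3 = 11,
\]
and let $X$ be its projective closure, with $L = x_0$. This is a member of a family of Lyczak, Mitankin and Uppal \cite[\S 6]{LMU23}. They show that $U$ has rational points and is soluble in integers everywhere locally, but that no integral adelic point of $U$ lies in the Brauer--Manin set of $X$.

The surface $X$ is geometrically rational and has good reduction at every $p \notin \{2, 3, 11, 17\}$. By \cite[Thm.~3.1]{CTS13}, membership of the Brauer--Manin set of $X$ does not depend on the component at such a prime. Suppose that $x \in U(\QQ)$ had denominator $p$. Replacing its component at $p$ by an integral point would give an integral adelic point in the Brauer--Manin set, which is impossible. Hence Theorem~\ref{thm:main} holds for this surface, but only with constants $c > 1$.

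\end{document}
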